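\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spe}{sp}

\title{Good Reduction of Properly Elliptic Surfaces}
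\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when an elliptic surface $X$ of Kodaira dimension one with a section has good reduction, in residue characteristic different from $2$ and $3$. No form of semi-stable reduction is assumed. If $\chi(\OO_X)\leq1$, the answer is a N\'eron--Ogg--Shafarevich criterion involving the fundamental group and the second cohomology of $X$ and of its \'etale double covers. If $\chi(\OO_X)\geq2$, there is exactly one further obstruction, and it occurs for all values of the numerical invariants. For surfaces without a section, we show that potential good reduction is not even determined by the $\ell$-adic and $p$-adic cohomology of all \'etale covers.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero with a Henselian discrete valuation, ring of integers $\OO_K$, and algebraically closed residue field $k$ of characteristic $p\geq0$, where $p\neq2,3$. A smooth projective variety over $K$ has \emph{good reduction} if it is the generic fiber of a smooth and proper algebraic space over $\OO_K$.

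Since $k$ is algebraically closed, the absolute Galois group $G_K$ is its own inertia group, and a representation is unramified precisely if it is trivial. Over a field with arbitrary perfect residue field, our results apply to the maximal unramified extension. They then decide good reduction over some finite unramified extension.

\subsection{Known criteria}
Fix a prime $\ell\neq p$. Good reduction of an Abelian variety is detected by its first $\ell$-adic cohomology group \cite{ST}. For a curve of genus $\geq2$, cohomology is not enough, but Oda \cite{Oda} proved that the outer action of $G_K$ on the pro-$\ell$ fundamental group is.

For K3 surfaces, Matsumoto \cite{Ma} and Liedtke--Matsumoto \cite{LM} showed that the second cohomology group suffices, under a hypothesis $(\star)$ on the existence of semi-stable models. See \cite{CLL} for a refinement, and \cite{BY} for an approach to avoiding $(\star)$.

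We treat the next class in the classification of surfaces, that of Kodaira dimension one. Our results are unconditional. However, we do not settle the main problem left open in \cite{LM}, which is to remove $(\star)$ for K3 surfaces.

\subsection{Properly elliptic surfaces}
A \emph{surface of type $(g,\chi)$} is a relatively minimal elliptic surface $f\colon X\to C$ over $K$ with a section, where $C$ has genus $g$, where $\chi(\OO_X)=\chi$, and where
\[
 2g-2+\chi\,>\,0 .
\]
This inequality says that $X$ has Kodaira dimension one. A \emph{pointed double cover} of $X$ is a geometrically connected \'etale double cover that has a $K$-rational point.

\begin{Theorem}\label{thm: NOS}
Let $X$ be a surface of type $(g,\chi)$ with $\chi\leq1$. Then $X$ has good reduction if and only if
\begin{enumerate}
\item the outer action of $G_K$ on the pro-$\ell$ fundamental group of $X_{\Kb}$ is trivial, and
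\item $H^2(X'_{\Kb},\QQ_\ell)$ is unramified for $X'=X$ and for all pointed double covers $X'$ of $X$.
\end{enumerate}
\end{Theorem}

The geometric genus of these surfaces is unbounded: for $\chi=1$ it equals $g$. The double covers cannot be omitted, see Remark \ref{rem: covers}.

For arbitrary $\chi$, we need one more notion. Given a smooth model $\cC$ of $C$, rescale a Weierstrass equation $y^2=x^3+ax+b$ of $X$ so that the reduction $(\overline a,\overline b)$ is defined and non-zero. A point $c$ of the special fiber of $\cC$ is \emph{deep} if
\[
 \ord_c\overline a>4\quad\text{and}\quad\ord_c\overline b>6 .
\]
Details are in Section \ref{subsec: limit}. There are no deep points if $\chi\leq1$.

\begin{Theorem}\label{thm: main}
For a surface $X\to C$ of type $(g,\chi)$, the following are equivalent.
\begin{enumerate}
\item $X$ has good reduction.
\item $H^2(X_{\Kb},\QQ_\ell)$ is unramified, and over some smooth model of $C$, the surface $X$ has a Weierstrass model whose special fiber has at worst rational double points.
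\item $H^2(X'_{\Kb},\QQ_\ell)$ is unramified for $X'=X$ and for all pointed double covers $X'$ of $X$, and $C$ has a smooth model without deep points.
\end{enumerate}
\end{Theorem}

\subsection{Sharpness}
Theorem \ref{thm: NOS} fails for every other type.

\begin{Theorem}\label{thm: sharp}
Let $\chi\geq2$ and $2g-2+\chi>0$. There exists a surface $X\to C$ of type $(g,\chi)$ over $K$ such that
\begin{enumerate}
\item $X$ satisfies conditions (1) and (2) of Theorem \ref{thm: NOS},
\item every Galois \'etale cover of $X_{\Kb}$ of degree prime to $p$ has a model over $K$ with unramified $\ell$-adic cohomology, but
\item no smooth projective surface birational to $X$ has potential good reduction.
\end{enumerate}
\end{Theorem}

The section is needed as well, already for $\chi=1$.

\begin{Theorem}\label{thm: torsor}
Let $p\geq5$, $\chi\geq1$, and $2g-2+\chi>0$. After a finite extension of $K$, there exist a surface $J\to C$ of type $(g,\chi)$ and a relatively minimal genus one fibration $X\to C$, without multiple fibers and with Jacobian $J$, such that
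\begin{enumerate}
\item for every finite \'etale cover $C'\to C$, the surfaces $X\times_CC'$ and $J\times_CC'$ have isomorphic $G_K$-representations on cohomology with coefficients in $\QQ_q$, for every prime $q$ including $q=p$,
\item $J$ has good reduction, but
\item $X$ does not have potential good reduction.
\end{enumerate}
\end{Theorem}

\subsection{Method and related work}
Kulikov's classification, on which \cite{Ma} and \cite{LM} rest, has no role here. Instead, we work directly with a singular Weierstrass model. Its non-rational singularities produce cohomology classes of low weight, and these force infinite monodromy. In one case the low weight classes cancel against $H^1$. Passing to an \'etale double cover duplicates the singularity and prevents the cancellation.

The use of trivial Galois action on $H^2$ to extend a group action to a smooth model is an idea of \cite[Section 5]{LM}. Our version, Proposition \ref{prop: descent}, avoids flops and wild quotients. Its second part is closely related to Shepherd-Barron's results on Weyl group covers \cite{SB}.

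Complex surfaces that degenerate badly despite trivial monodromy go back to Friedman \cite{Fr}, and Theorem \ref{thm: sharp} is in that spirit. Complex degenerations of surfaces of type $(1,1)$ are studied in \cite{EGW}. Theorem \ref{thm: torsor} exploits the familiar bad reduction of \'etale covers of curves of degree $p$, see \cite{Ra}.

\subsection{Organization}
Section \ref{sec: generalities} collects facts on Weierstrass models and specialization. Section \ref{sec: actions} deals with Galois actions on simultaneous resolutions. We prove Theorems \ref{thm: NOS} and \ref{thm: main} in Section \ref{sec: criterion}, and Theorems \ref{thm: sharp} and \ref{thm: torsor} in Section \ref{sec: counterexamples}.

\section*{Notations and Conventions}

We fix a uniformizer $\pi$ of $\OO_K$. Special fibers carry the subscript $0$. Cohomology is \'etale, with coefficients in $\QQ_\ell$ unless others are given, and we omit Tate twists. We write $\equiv$ for numerical equivalence and RDP for rational double point.

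\section{Generalities}\label{sec: generalities}

\subsection{Weierstrass fibrations}
Let $B$ be a smooth projective curve of genus $g$ over an algebraically closed field of characteristic $\neq2,3$. An invertible sheaf $L$ and sections $a\in H^0(L^4)$, $b\in H^0(L^6)$ define a family of plane cubics
\[
 w\colon W\to B,\qquad y^2=x^3+ax+b .
\]
Put $\cF=R^1w_*\QQ_\ell$. Its stalk has dimension $2$, $1$, or $0$ according as the fiber is smooth, nodal, or cuspidal. By the Leray spectral sequence, $H^1(B,\cF)$ is the part of $H^2(W)$ that is anti-invariant under $y\mapsto-y$.

Assume that $\Delta=4a^3+27b^2$ is non-zero. A point $c$ is \emph{non-minimal} if $\ord_ca\geq4$ and $\ord_cb\geq6$. Let $j\colon B\setminus\{\Delta=0\}\to B$ be the inclusion and $V=j^*\cF$. We use the following standard facts, see \cite{SS}.

\begin{enumerate}
\item[(W1)] The singularities of $W$ are isolated. They are RDPs if and only if there is no non-minimal point. In this case, the minimal resolution $S$ is relatively minimal, $\chi(\OO_S)=\deg L$, and $K_S\equiv(2g-2+\deg L)F$, where $F$ is a fiber.
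\item[(W2)] If $c$ is non-minimal, one may replace $L$ by $L(-c)$ without changing the birational class of $W$.
\item[(W3)] If the relatively minimal model $S$ has $\chi(\OO_S)>0$, then $V$ has no non-zero global section. In characteristic zero, moreover, $\pi_1(S)=\pi_1(B)$.
\item[(W4)] The group $H^1(B,j_*V)$ is a subquotient of $H^2(S)$, and
\[
 h^1(B,j_*V)=4g-4+n+2h^0(B,j_*V).
\]
Here, the conductor $n$ counts multiplicative fibers of $S$ once and additive fibers twice.
\end{enumerate}

\subsection{The Weierstrass limit}\label{subsec: limit}
Let $X\to C$ be of type $(g,\chi)$, with minimal Weierstrass data $(L,a,b)$ and Weierstrass surface $W$. Let $\cC$ be a smooth projective model of $C$. Extend $L$ to an invertible sheaf $\cL$ on $\cC$, let $v$ denote the order of vanishing along $\cC_0$, and set
\[
 e=\min\{v(a)/4,\ v(b)/6\}\in\tfrac1{12}\ZZ .
\]
Over $K(\pi^{1/12})$, the sections $\pi^{-4e}a$ and $\pi^{-6e}b$ are integral, and their reductions $\overline a$, $\overline b$ are not both zero. They define a flat projective model $\cW$ of $W$. We call $\cW_0$ the \emph{Weierstrass limit}.

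\begin{Definition}
A point $c\in\cC_0$ is \emph{deep} if $\ord_c\overline a>4$ and $\ord_c\overline b>6$. The zero section is understood to vanish to infinite order.
\end{Definition}

As $\deg\cL_0=\chi$, deep points can only exist if $\chi\geq2$.

\subsection{Smooth models}
Let $\cX$ be a smooth and proper algebraic space over $\OO_K$ whose fibers are connected surfaces. We need two known results.

\begin{enumerate}
\item[(S1)] The two geometric fibers of $\cX$ have the same Kodaira dimension. If this is non-negative and the generic fiber is minimal, then so is the special fiber \cite[Section 9]{KU}.
\item[(S2)] Let $\cY$ be a proper flat model of the same function field. Suppose that $\cY$ is normal at the generic point of a non-ruled component of $\cY_0$. Then the birational map $\cY\dashrightarrow\cX$ identifies the local ring at this point with the local ring at the generic point of $\cX_0$ \cite[Theorem 1]{MM}.
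\end{enumerate}

\subsection{Specialization and weights}
Let $\cW$ be flat and projective over $\OO_K$, and suppose that its generic fiber $W$ is a geometrically integral surface with at worst RDPs. Vanishing cycles give an equivariant exact sequence
\begin{equation}\label{eq: vanishing}
 H^1(\cW_0,R\Phi\QQ_\ell)\,\to\,H^2(\cW_0)\,\xrightarrow{\ \spe\ }\,H^2(W_{\Kb}).
\end{equation}
If $\cW$ is a relative local complete intersection, then $R\Phi\QQ_\ell[2]$ is a perverse sheaf supported on the singular locus of $\cW_0$, see \cite[Section 2]{Il}. This has two consequences.

\begin{enumerate}
\item[(V1)] If $\cW_0$ has isolated singularities, then $\spe$ is injective.
\item[(V2)] If the singular locus is a curve, then the first term of \eqref{eq: vanishing} is $H^0(\cW_0,R^1\Phi\QQ_\ell)$, and $R^1\Phi\QQ_\ell$ has no non-zero section with finite support.
\end{enumerate}

Weights on the cohomology of varieties over $k$ are defined as usual, by spreading out over a finitely generated subring.

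\begin{Lemma}\label{lem: weights}
If $G_K$ acts on $H^2(W_{\Kb})$ through a finite quotient, then $\spe$ vanishes on all classes of weight $\leq1$.
\end{Lemma}

\begin{proof}
We may complete and enlarge $K$. By \cite[Theorem 6.5]{dJ}, there is then an alteration $\cY\to\cW$ such that $\cY$ is projective and strictly semi-stable. Let $Y$ be its generic fiber, and let $N$ be the monodromy operator on $H^2(Y_{\Kb})$.

Since $W$ is a rational homology manifold, $H^2(W_{\Kb})$ is an equivariant direct summand of $H^2(Y_{\Kb})$. The operator $N$ vanishes on this summand. Hence the summand meets the image of $N$ trivially.

A class of weight $\leq1$ restricts to zero on each of the smooth projective components of $\cY_0$. Its image in $H^2(Y_{\Kb})$ therefore lies in the step of weight $\leq1$ of the filtration given by the weight spectral sequence. For surfaces, this filtration is the monodromy filtration centered at $2$, by \cite[Satz 2.13]{RZ} and \cite{Na}. So this step is contained in the image of $N$, and the lemma follows.
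\end{proof}

\section{Galois actions on simultaneous resolutions}\label{sec: actions}

Let $X\to C$ be of type $(g,\chi)$, with Weierstrass surface $W$. Let $K'/K$ be a finite Galois extension with group $G$. Let $\cW'$ be a flat projective model of $W_{K'}$ whose special fiber is an integral surface with at worst RDPs.

By Artin's theorem \cite{Ar}, we may enlarge $K'$ so that there is a \emph{simultaneous resolution} $\cX'\to\cW'$. This is a proper morphism from a smooth algebraic space over $\OO_{K'}$ that is the minimal resolution on both fibers. In particular, $\cX'$ is a model of $X_{K'}$.

\begin{Proposition}\label{prop: descent}
Assume that $H^2(X_{\Kb})$ is unramified. Assume also that the $G$-action on $W_{K'}$ extends to $\cW'$ and fixes every singular point of $\cW'_0$.
\begin{enumerate}
\item The $G$-action lifts to $\cX'$, and $G$ acts trivially on $H^2(\cX'_0)$.
\item If $\cW'$ is the base change of a model $\cW$ of $W$ over $\OO_K$, then $\cX'$ descends to a simultaneous resolution of $\cW$.
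\end{enumerate}
\end{Proposition}

\begin{proof}
Away from the singular points of $\cW'_0$, the space $\cX'$ is obtained by minimally resolving finitely many points of the generic fiber. There, lifting and descent are clear. So let $s$ be a singular point of $\cW'_0$. Let $T$ be the Henselization of $\cW'$ at $s$, let $Z=\cX'\times_{\cW'}T$, and let $E\subset Z$ be the fiber over $s$. The group $G$ acts on $U=Z\setminus E$.

Since $T$ is Henselian and $E$ is a curve, there is an invertible sheaf $A$ on $Z$ of positive degree on every component of $E$. Indeed, a local divisor that meets $E$ transversally at a general point of a given component has a part that is finite over $T$, and this part is a divisor on $Z$.

Since $Z$ is regular and $E$ has codimension two, we have $\Pic Z=\Pic U$. Thus $\sigma^*A\in\Pic Z$ is defined for all $\sigma\in G$. We claim that it has the same degrees as $A$.

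Smooth and proper base change identify the restriction map
\[
 H^2(X_{\Kb})\,\to\,H^2(Z\times_{\OO_{K'}}\Kb)
\]
with $H^2(\cX'_0)\to H^2(E)$. The latter map is surjective, because the intersection matrix of $E$ is non-degenerate. The former map is $G_K$-equivariant. Hence $G_K$ acts trivially on its target. It also acts trivially on $\QQ_\ell(1)$. So $A$ and $\sigma^*A$ have the same first Chern class in $H^2(E)$, which proves the claim.

Consequently, $M=\bigotimes_{\sigma\in G}\sigma^*A$ is ample over $T$. Its restriction to $U$ is $G$-linearized, and
\[
 Z\,=\,\Proj\bigoplus_{m\geq0}H^0(Z,M^m)\,=\,\Proj\bigoplus_{m\geq0}H^0(U,M^m).
\]
Thus $G$ acts on $Z$, and therefore on $\cX'$. The isomorphism $H^2(\cX'_0)\cong H^2(X_{\Kb})$ is then equivariant, which proves (1).

In the situation of (2), both $T$ and $U$ arise by base change from $\OO_K$. Moreover, $M|_U$ is isomorphic to the pull-back of the norm of $A|_U$. To see this, note that the two sheaves agree on the generic fiber, and that the special fiber of $U$ is an integral principal divisor.

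The graded ring displayed above commutes with flat base change, so $Z$ descends to $\OO_K$. Properness and smoothness descend as well. Finally, we spread out to an \'etale neighborhood of each point $s$ and glue with the resolution over the complement of these points. This yields the required algebraic space.
\end{proof}

\section{The N\'eron--Ogg--Shafarevich criterion}\label{sec: criterion}

Throughout this section, $f\colon X\to C$ is a surface of type $(g,\chi)$.

\subsection{Smooth models respect the fibration}

\begin{Proposition}\label{prop: necessary}
If $X$ has good reduction, then conditions (2) and (3) of Theorem \ref{thm: main} hold.
\end{Proposition}

\begin{proof}
Let $\cX$ be a smooth model of $X$, and let $X'\to X$ be a pointed double cover. Since $p\neq2$, the normalization of $\cX$ in $X'$ is either \'etale over $\cX$, or everywhere locally of the form $z^2=\pi u$ with $u$ a unit. The second case is excluded by the $K$-rational point. So $X$ and all its pointed double covers have good reduction, and their cohomology is unramified.

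Next, we extend $f$ to $\cX$. By (S1), the surface $\cX_0$ is minimal of Kodaira dimension one. As $p\neq2,3$, it has a genus one fibration $\cX_0\to B$ with smooth general fiber $F$, and $K_{\cX_0}$ is numerically a positive multiple of $F$.

Pull back to $X$ an invertible sheaf of degree $m\geq2g+1$ on $C$, and extend it to an invertible sheaf $M$ on $\cX$. Numerically, $M$ is a positive multiple of the canonical class. Hence $M_0\equiv mrF$ for some rational $r>0$. If $\Theta$ is the specialization of the zero section, then $M_0\cdot\Theta=m$. Thus $r(F\cdot\Theta)=1$, and $r\leq1$.

On the other hand, Zariski's lemma shows that every divisor in $|M_0^n|$ is a rational combination of full fibers. Together with semi-continuity, this gives
\[
 nm+1-g\,\leq\,h^0(M_0^n)\,\leq\,nmr+1\qquad\text{for all }n\geq1 .
\]
So $r=1$ and $F\cdot\Theta=1$. In particular, there are no multiple fibers. Comparing the canonical bundle formulas of $X$ and $\cX_0$, we see that $B$ has genus $g$. Moreover, $M_0$ is the pull-back of an invertible sheaf of degree $m$ on $B$.

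It follows that $h^0(M_0^n)=nm+1-g$ for all $n\geq1$, so all sections of $M_0^n$ lift to $\cX$. Therefore
\[
 \cC\,=\,\Proj\bigoplus_{n\geq0}H^0(\cX,M^n)
\]
is a smooth model of $C$ with special fiber $B$, and $f$ extends to $\cX\to\cC$.

The generic fiber of $f$ thus has good reduction over the local ring of $\cC$ at the generic point of $B$. In the notation of Section \ref{subsec: limit}, this means that $e\in\ZZ$ and $4\overline a^3+27\overline b^2\neq0$. So $\cW$ is defined over $\OO_K$, and $\cW_0$ is birational to $\cX_0$. Since $\chi(\OO_{\cX_0})=\chi$, it follows from (W1) and (W2) that there is no non-minimal point. Hence $\cW_0$ has at worst RDPs, and there is no deep point.
\end{proof}

\subsection{Singularities of the limit}

\begin{Proposition}\label{prop: limit}
Assume condition (3) of Theorem \ref{thm: main}, and let $\cC$ be a smooth model of $C$ without deep points. Then the Weierstrass limit $\cW_0$ has at worst RDPs.
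\end{Proposition}

\begin{proof}
Let $w\colon\cW_0\to\cC_0$ be the projection and $\cF=R^1w_*\QQ_\ell$. We regard $H^1(\cC_0,\cF)$ as a subspace of $H^2(\cW_0)$. Since $H^2(W_{\Kb})\subseteq H^2(X_{\Kb})$, Lemma \ref{lem: weights} applies.

\smallskip
\emph{Step 1: the discriminant of $\cW_0$ is non-zero.}
Suppose that it is zero. Then $\overline a=-3s^2$ and $\overline b=2s^3$ for a non-zero $s\in H^0(\cL_0^2)$, and $\cW_0$ is given by
\[
 y^2=(x-s)^2(x+2s).
\]
Let $\Sigma$ be the set of zeros of $s$. Since there is no deep point, each zero has order at most $2$. As $s$ has degree $2\chi$, we get $|\Sigma|\geq\chi$.

The fibers of $w$ are cuspidal over $\Sigma$ and nodal over $U=\cC_0\setminus\Sigma$. Let $\varepsilon$ be the rank one local system on $U$ given by the sign of the permutation of the two branches of the node. Then $\cF$ is the extension of $\varepsilon$ by zero. So $H^1(\cC_0,\cF)=H^1_c(U,\varepsilon)$ has weights $\leq1$.

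Since $\varepsilon$ is tame and self-dual, the Euler characteristic formula gives
\[
 h^1_c(U,\varepsilon)\,\geq\,2g-2+|\Sigma|+h^0(U,\varepsilon)\,>\,h^0(U,\varepsilon).
\]
By Lemma \ref{lem: weights}, all of $H^1_c(U,\varepsilon)$ lies in the kernel of $\spe$.

The singular locus of $\cW_0$ is the curve $\{x=s,\ y=0\}\cong\cC_0$. At a general point of this curve, $\cW$ is \'etale locally the product of a smooth curve with $uv=t$, where $t$ is a non-zero constant of positive valuation. So $R^1\Phi\QQ_\ell$ is generically isomorphic to $\varepsilon$. By (V2), the kernel of $\spe$ has dimension at most $h^0(U,\varepsilon)$, a contradiction.

\smallskip
\emph{Step 2: there is no non-minimal point.}
By Step 1 and (W1), the singularities of $\cW_0$ are isolated. By (V1) and Lemma \ref{lem: weights}, the group $H^2(\cW_0)$ contains no non-zero class of weight $\leq1$.

Let $\Sigma$ now be the set of non-minimal points, and suppose that it is not empty. Let $S\to\cC_0$ be the relatively minimal model of $\cW_0$. No $c\in\Sigma$ is deep. So after one application of (W2) at $c$, the two coefficients do not both vanish at $c$. Therefore, the fiber $S_c$ is smooth or multiplicative, and $\chi(\OO_S)=\chi-|\Sigma|$. The stalk $(j_*V)_c=H^1(S_c)$ is non-zero and has weights $\leq1$.

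The sheaf $\cF$ agrees with $j_*V$ outside $\Sigma$ and has zero stalks on $\Sigma$. We obtain an exact sequence
\[
 H^0(\cC_0,j_*V)\,\to\,\bigoplus_{c\in\Sigma}(j_*V)_c\,\to\,H^1(\cC_0,\cF).
\]
The second map is zero by weights, so the first is surjective. But $H^0(\cC_0,j_*V)$ injects into each single summand. Hence $\Sigma$ consists of exactly one point, and $V$ has a non-zero global section. By (W3), we have $\chi(\OO_S)=0$, that is, $\chi=1$.

Then $g\geq1$, so there is a connected \'etale double cover $\cC'\to\cC$. It has an $\OO_K$-point, so $X'=X\times_CC'$ is a pointed double cover of $X$. It is of type $(2g-1,2)$, and $H^2(X'_{\Kb})$ is unramified by assumption. Its Weierstrass limit over $\cC'$ has no deep point and has two non-minimal points. This contradicts the preceding argument, applied to $X'$.
\end{proof}

\subsection{Descent of the Weierstrass model}

\begin{Proposition}\label{prop: integral}
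Assume that $H^2(X_{\Kb})$ is unramified and that the Weierstrass limit over a smooth model $\cC$ has at worst RDPs. Then $e\in\ZZ$, so that $\cW$ is defined over $\OO_K$.
\end{Proposition}

\begin{proof}
Choose a finite Galois extension $K'/K$ that contains $\pi^{1/12}$ and over which $\cW$ has a simultaneous resolution. Let $S$ be the special fiber of this resolution. The Galois group $G$ acts on $\cW$. Up to replacing $\zeta$ by its inverse, an element $\sigma\in G$ acts on $\cW_0$ by
\[
 (x,y)\mapsto(\zeta^2x,\zeta^3y),\qquad\zeta=\sigma(\pi^e)/\pi^e .
\]
This automorphism preserves every fiber over $\cC_0$, and so it fixes every singular point. By Proposition \ref{prop: descent}(1), it acts trivially on $H^2(S)$.

Suppose that $e\notin\ZZ$, and choose $\sigma$ with $\zeta\neq1$. Then $\sigma$ induces a non-trivial automorphism of the generic fiber of $S\to\cC_0$ as an elliptic curve. So $\sigma-1$ is invertible on $V$, and hence on $H^1(\cC_0,j_*V)$. By (W4), this group is zero.

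If $g\geq2$, this contradicts the formula in (W4). The same holds if $g=1$, since then $\chi\geq1$ and $n>0$. So $g=0$ and $\chi\geq3$, and the conductor is $n=4$ by (W3) and (W4).

If the $j$-invariant of $S$ is constant, then there are exactly two singular fibers, each of Euler number at most $10$. This is impossible, because $12\chi\geq36$. So the $j$-invariant is not constant, and $\sigma$ acts as the fiberwise inversion. There are two cases.

Suppose that $S$ has a fiber of type $I_m$ with $m\geq1$. The inversion permutes its components non-trivially if $m\geq3$, so we must have $m\leq2$. Then the $j$-invariant has a pole of order $\leq2$ and is separable. Szpiro's inequality $\deg\Delta\leq6(2g-2+n)$, valid for separable $j$-invariant \cite{PS}, gives $12\chi\leq12$, a contradiction.

Otherwise, $S$ has exactly two singular fibers, both additive, and one is of type $I_m^*$ with $m\geq1$. The quadratic twist branched at these two points has non-constant $j$-invariant and conductor at most $3$. By (W3), the formula in (W4) then yields a negative dimension, which is again a contradiction.
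\end{proof}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: necessary}, (1) implies (3). By Propositions \ref{prop: limit} and \ref{prop: integral}, (3) implies (2). By Proposition \ref{prop: descent}(2), (2) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: NOS}]
Assume that the two conditions hold. The pro-$\ell$ fundamental group of $C_{\Kb}$ is a quotient of that of $X_{\Kb}$, so the outer action on it is trivial. If $g\geq2$, then $C$ has good reduction by \cite[Theorem 3.2]{Oda}. If $g=1$, then $\chi=1$. In this case $C$ carries an invertible sheaf of degree one, so it is an elliptic curve, and it has good reduction by \cite{ST}. There are no deep points, and Theorem \ref{thm: main} applies.

Conversely, assume that $X$ has good reduction. Theorem \ref{thm: main} gives condition (2), a smooth model of $C$, and a Weierstrass model $\cW$. If $\chi=1$, then $\pi_1(X_{\Kb})=\pi_1(C_{\Kb})$. If $\chi=0$, then $\cW$ is a smooth projective scheme over $\OO_K$. In both cases, condition (1) follows from Grothendieck's specialization theorem.
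\end{proof}

\section{Counterexamples}\label{sec: counterexamples}

\subsection{Deep points}

\begin{Example}\label{ex: deep}
Let $\chi\geq2$ and $2g-2+\chi>0$. Choose a smooth projective curve $\cC$ of genus $g$ over $\OO_K$, a point $c\in\cC_0$, and an \'etale coordinate $t$ on $\cC$ that vanishes at $c$. Let $R$ be a sum of $6\chi$ sections of $\cC$, chosen as follows. Seven of them pass through $c$ and are given by $t=\pi^6t_i$, where $t_1,\dots,t_7\in\OO_K$ have distinct reductions. The others are pairwise disjoint and avoid $c$.

The group $\Pic^0(\cC)$ is $6$-divisible, so there are $\cL$ and $b\in H^0(\cL^6)$ with divisor $R$. Let $X\to C$ be given by $y^2=x^3+b$. It is smooth and of type $(g,\chi)$, and all its fibers are irreducible.
\end{Example}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Let $X$ be as in Example \ref{ex: deep}. We have $\pi_1(X_{\Kb})=\pi_1(C_{\Kb})$, and $C$ has good reduction. So condition (1) of Theorem \ref{thm: NOS} holds. Moreover, the pointed double covers of $X$ and the Galois covers of $X_{\Kb}$ of degree prime to $p$ all come from connected finite \'etale covers $\cC'\to\cC$. For (1) and (2), it therefore suffices to show that every such $X'=X\times_CC'$ has unramified cohomology.

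The cohomology of $X'$ is built from that of $C'$ and from $H^1(C'_{\Kb},\cF)$. Let $D\to C'$ be the cyclic cover $z^6=b$, and let $E$ be the elliptic curve $y^2=x^3+1$, which has good reduction. Then
\[
 H^1(C'_{\Kb},\cF)\,\cong\,\big(H^1(E_{\Kb})\otimes H^1(D_{\Kb})\big)^{\mu_6}.
\]
So it is enough to show that the Jacobian of $D$ has good reduction.

Blow up the ideal $(t,\pi^6)$ at each point of $\cC'_0$ above $c$, and normalize in $D$. Over each exceptional line, we obtain the smooth projective curve with affine equation $z'^6=u\prod_i(t'-t_i)$, where $u\in k^\times$. At each node, the blow-up has the equation $tt''=\pi^6$, and $b$ is a unit multiple of $t^7$. As $6$ and $7$ are coprime, exactly one point of the normalization lies over this node, and it is a node.

Thus $D$ has a semi-stable model over $\OO_K$ whose special fiber is a tree of smooth curves. Its Jacobian has good reduction, which proves (1) and (2).

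The Weierstrass limit $y^2=x^3+\overline b$ has exactly one non-minimal point, namely $c$, where $\overline b$ vanishes to order $7$. So its relatively minimal model $S$ has $\chi(\OO_S)=\chi-1$. Since $2g-2+(\chi-1)\geq0$, the surface $S$ is not ruled.

Suppose that a smooth projective surface birational to $X$ has a smooth model over a finite extension of $K$. By (S2), its special fiber is birational to $S$. But $\chi(\OO)$ is a birational invariant of smooth projective surfaces and is constant in smooth proper families. This gives $\chi=\chi-1$, a contradiction.
\end{proof}

\begin{Remark}\label{rem: covers}
Let $\chi=1$ and $g\geq1$. Repeat the construction with six sections, all passing through $c$, and choose $\cL$ so that $\cL_0\cong\OO(c)$. The curve $z^6=b$ over $C$ then reduces to one smooth curve with six copies of $\cC_0$ attached to it, which is again a tree. So $X$ has unramified cohomology and satisfies condition (1) of Theorem \ref{thm: NOS}. However, its Weierstrass limit is birational to $\cC_0\times E_0$, so $X$ does not have potential good reduction. Thus the double covers in Theorem \ref{thm: NOS} are needed for every $g\geq1$.
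\end{Remark}

\subsection{Surfaces without a section}

\begin{Example}\label{ex: torsor}
Let $p\geq5$, $\chi\geq1$, and $2g-2+\chi>0$. We first choose a double cover $\cD_0\to\cC_0$ of smooth curves over $k$, branched at $2\chi$ points, such that $\cC_0$ has genus $g$ and the Prym variety has positive $p$-rank.

Such covers exist. Let two branch points collide in such a way that the cover stays irreducible, which is possible because $\chi\geq2$ or $g\geq1$. The limit is a nodal curve whose generalized Jacobian has a torus in its anti-invariant part. So Frobenius is not nilpotent on the anti-invariant part of $H^1(\OO)$, and this is an open condition.

Lift the cover to a double cover $\cD\to\cC$ of smooth curves over $\OO_K$. Choose an anti-invariant invertible sheaf of order $p$ on $\cD_0$. After a finite extension of $K$, it lifts to an anti-invariant invertible sheaf of order $p$ on $\cD$, because the anti-invariant $p$-torsion of the Jacobian is finite and flat. Let $\cD'\to\cD$ be the associated $\mu_p$-torsor.

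After a further extension, the generic fiber $D'\to C$ is Galois with group $\Gamma=\ZZ/p\ZZ\rtimes\{\pm1\}$. On the special fiber, the torsor is non-trivial. So $\cD'_0$ is integral and purely inseparable of degree $p$ over $\cD_0$.

Finally, extending $K$ once more, choose an elliptic curve $\cE$ over $\OO_K$ with ordinary reduction and a point $P\in\cE(\OO_K)$ of order $p$ with non-zero reduction. Let $E$ be its generic fiber. The group $\Gamma$ acts on $\cE$ by translation by $P$ and by inversion. We define $X$ and $J$ to be the minimal resolutions of
\[
 (E\times D')/\Gamma\qquad\text{and}\qquad(E\times D)/\{\pm1\}.
\]
Both quotients have $8\chi$ nodes, which we may assume to be $K$-rational. Both $X$ and $J$ are relatively minimal over $C$, with $2\chi$ fibers of type $I_0^*$ and all other fibers smooth. The generic fiber of $X\to C$ is a torsor under that of $J\to C$.
\end{Example}

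\begin{proof}[Proof of Theorem \ref{thm: torsor}]
Let $X$ and $J$ be as in Example \ref{ex: torsor}, and let $C'\to C$ be finite \'etale. Translations act trivially on the cohomology of $E$. So the K\"unneth formula identifies the $\QQ_q$-cohomology of the two singular quotients, after base change to $C'$. The resolutions add four classes over each point of $C'$ above a branch point, and $G_K$ permutes these in the same way for both surfaces. This proves (1).

The involution of $\cE\times\cD$ has $8\chi$ disjoint fixed sections. Blowing them up and passing to the quotient gives a smooth model of $J$. This proves (2).

For (3), consider the normal model $\cY=(\cE\times\cD')/\Gamma\to\cC$. The subgroup $\ZZ/p\ZZ$ acts freely on $\cE$ and trivially on $\cD'_0$. Since $p$ is odd, it follows that
\[
 \cY_0\,=\,\big(\cE_0/\langle P\rangle\times\cD'_0\big)/\{\pm1\}.
\]
This is an integral surface. Its minimal model $S$ is an elliptic surface with $2\chi$ fibers of type $I_0^*$ and all other fibers smooth. Its base curve $B$ is purely inseparable of degree $p$ over $\cC_0$, and so has genus $g$. If $F$ is a fiber of $S\to B$, then
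\[
 K_S\,\equiv\,(2g-2+\chi)F .
\]
In particular, $S$ is not ruled.

Suppose that $X$ has a smooth model $\cX$ over a finite extension of $K$. By (S2), the map $\cY\dashrightarrow\cX$ is an isomorphism at the generic points of the special fibers. By (S1), we have $\cX_0\cong S$.

Let $\Phi$ be the fiber of $X\to C$ over a point with general reduction, and let $\Phi_0$ be its specialization to $\cX_0$. Since $B\to\cC_0$ is purely inseparable of degree $p$, the effective divisor $\Phi_0$ contains a fiber of $S\to B$ with multiplicity $p$.

On the other hand, $K_X\equiv(2g-2+\chi)\Phi$. Specializing this relation and dividing by $2g-2+\chi>0$, we find $\Phi_0\equiv F$. Intersecting with an ample divisor on $S$ gives a contradiction.
\end{proof}

\begin{Remark}
The last step of this proof breaks down for $(g,\chi)=(0,2)$, where $X$ is a K3 surface. This is consistent with the criterion of \cite{LM}. On a K3 surface, the canonical class does not prevent the class of a fiber from becoming divisible by $p$ under specialization.
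\end{Remark}

\begin{thebibliography}{EGW}

\bibitem[Ar]{Ar} M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974).

\bibitem[BY]{BY} D.~Bragg, Z.~Yang, \emph{Twisted derived equivalences and isogenies between K3 surfaces in positive characteristic}, arXiv:2102.01193.

\bibitem[CLL]{CLL} B.~Chiarellotto, C.~Lazda, C.~Liedtke, \emph{A N\'eron--Ogg--Shafarevich criterion for K3 surfaces}, Proc. Lond. Math. Soc. 119 (2019).

\bibitem[dJ]{dJ} A.~J.~de~Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[EGW]{EGW} P.~Engel, F.~Greer, A.~Ward, \emph{Periods of elliptic surfaces with $p_g=q=1$}, Forum Math. Sigma 12 (2024).

\bibitem[Fr]{Fr} R.~Friedman, \emph{A degenerating family of quintic surfaces with trivial monodromy}, Duke Math. J. 50 (1983).

\bibitem[Il]{Il} L.~Illusie, \emph{Perversit\'e et variation}, Manuscripta Math. 112 (2003).

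\bibitem[KU]{KU} T.~Katsura, K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985).

\bibitem[LM]{LM} C.~Liedtke, Y.~Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. 154 (2018).

\bibitem[Ma]{Ma} Y.~Matsumoto, \emph{Good reduction criterion for K3 surfaces}, Math. Z. 279 (2015).

\bibitem[MM]{MM} T.~Matsusaka, D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

\bibitem[Na]{Na} C.~Nakayama, \emph{Degeneration of $\ell$-adic weight spectral sequences}, Amer. J. Math. 122 (2000).

\bibitem[Od]{Oda} T.~Oda, \emph{A note on ramification of the Galois representation on the fundamental group of an algebraic curve II}, J. Number Theory 53 (1995).

\bibitem[PS]{PS} J.~Pesenti, L.~Szpiro, \emph{In\'egalit\'e du discriminant pour les pinceaux elliptiques \`a r\'eductions quelconques}, Compos. Math. 120 (2000).

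\bibitem[Ra]{Ra} M.~Raynaud, \emph{$p$-groupes et r\'eduction semi-stable des courbes}, The Grothendieck Festschrift III, Birkh\"auser (1990).

\bibitem[RZ]{RZ} M.~Rapoport, T.~Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. 68 (1982).

\bibitem[SB]{SB} N.~I.~Shepherd-Barron, \emph{Weyl group covers for Brieskorn's resolutions in all characteristics and the integral cohomology of $G/P$}, Michigan Math. J. 70 (2021).

\bibitem[SS]{SS} M.~Sch\"utt, T.~Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math. 60 (2010).

\bibitem[ST]{ST} J.-P.~Serre, J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\end{thebibliography}

\end{document}
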